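# Random Circuit Benchmarks and the Impact of Constant-Rate Quantum Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

A benchmark is useful only if its score predicts something. Small simulations suggest that random quantum circuits lose fidelity at a simple exponential rate under very different noise models, while structured circuits do not. Existing proofs of the exact rate need the error per qubit to shrink as the machine grows. Here, we remove this requirement. For any regularly connected layout and any local gate-independent noise, including coherent noise and amplitude damping, the average fidelity equals the product of the gate fidelities up to the noise of a constant number of layers. For uniform noise this holds down to the floor of $2^{-n}$ on $n$ qubits, and the order of the correction is optimal. Hence, random circuits are nearly worst-case programs once the noise is twirled. The same method gives sharper guarantees for cross-entropy benchmarking and shows that every such layout forms a unitary 2-design in logarithmic depth.

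## 1 Introduction

The cost of a classical program is often estimated by adding up the costs of its instructions. The quantum counterpart is to multiply the fidelities of the gates. Resch and Karpuzcu [1] showed by simulation why such estimates need care. Coherent noise destroyed their idle circuit almost at once, yet in a 4-qubit random circuit it produced the same kind of exponential decay as Pauli noise. They concluded that random benchmarks, such as quantum volume [2], may not represent real programs.

This leaves two questions. What is the decay at sizes which cannot be simulated, and which programs does it predict? Three things make these hard to answer:

1. Errors can cancel. As the fidelity is exponentially small, even rare cancellations could dominate it.
2. At a fixed error rate, each layer of a large machine contains many errors, so they cannot be followed one at a time.
3. Connectivity differs between machines and may change during a computation.

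In this paper we answer both questions. Suppose that every $h$ consecutive layers connect all $n$ qubits, and that each qubit suffers an arbitrary channel of infidelity $\epsilon\le1/4$ in each of $d\le(3/2)^n$ layers. We prove that the average fidelity $F$ of a random circuit satisfies

$$
(1-\epsilon)^{nd}\;\le\;F\;\le\;\left[(1-\epsilon)^{nd}+2^{1-n}\right](1-\epsilon)^{-1000hn}.
$$

Thus, all cancellations together are worth at most $1000h$ layers of noise. There is no condition on $\epsilon n$. To our knowledge, earlier proofs of the exact exponent for general local noise need $\epsilon n=O(1)$.

Section 2 fixes notation. Noise and metrics are defined in Sections 3 and 4, and earlier work is covered in Section 5. Section 6 develops the method, Section 7 states and proves the results, and Section 8 concludes.

## 2 Quantum Primer

A circuit has $n\ge2$ qubits and $d$ layers. Each layer divides the qubits into pairs and single qubits, and each group receives one gate. The list of these divisions is the *layout*. In a *random circuit*, the gates are drawn independently from the Haar measure or from an exact unitary 2-design, such as the Clifford group.

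A layout is *$h$-connected* if the pairs in any $h$ consecutive layers form a connected graph on all qubits. Brickwork circuits have $h=2$ on a line and $h=4$ on a square grid. We assume no geometry or periodicity. In the *quantum volume layout*, $n$ is even and each layer is an independent, uniformly random perfect matching, with no routing overhead.

Our metrics involve two copies of the circuit, for which there is a standard calculus [3, 4]. On two copies of one qubit, regard the operators

$$
|I\rangle=\tfrac12\mathbb 1,\qquad |S\rangle=\tfrac12\mathrm{SWAP},\qquad |u\rangle=\tfrac23\left(|I\rangle+|S\rangle\right)
$$

as vectors under the Hilbert–Schmidt inner product. Then $\langle I|I\rangle=\langle S|S\rangle=\langle u|I\rangle=\langle u|S\rangle=1$ and $\langle I|S\rangle=1/2$.

Averaging a single-qubit gate over both copies gives the orthogonal projection onto $V=\mathrm{span}\{|I\rangle,|S\rangle\}$. Averaging a two-qubit gate gives the orthogonal projection $G$ onto the span of $|II\rangle$ and $|SS\rangle$, with

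$$
G|IS\rangle=G|SI\rangle=\tfrac25\left(|II\rangle+|SS\rangle\right). \tag{1}
$$

We write $G_t$ for the product of these projections in layer $t$.

A *configuration* is a string $\sigma\in\{I,S\}^n$, and $S(\sigma)$ is its set of $S$ positions. Let $\mathcal C$ be the cone of nonnegative combinations of configurations. We write $A\preceq B$ if $\langle\sigma|A|\tau\rangle\le\langle\sigma|B|\tau\rangle$ for all configurations. In that case, replacing $A$ by $B$ between two vectors of $\mathcal C$ can only increase the value. Tensor products preserve this order when the matrix elements are nonnegative.

## 3 Quantum Noise

Each gate $g$ is followed by an arbitrary channel $\mathcal E_g$ on the same qubits. The channel may depend on the location of the gate, but not on the sampled unitaries. If its Kraus operators are $A_k$, its Pauli error probabilities are

$$
p_g(P)=4^{-|g|}\sum_k|\mathrm{Tr}(PA_k)|^2 .
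$$

The *gate fidelity* is the entanglement fidelity $f_g=p_g(\mathbb 1)$. The product estimate for the circuit is $f=\prod_g f_g$.

We assign a rate $\epsilon_{x,t}$ to qubit $x$ in layer $t$. If $\mathcal E_g$ is a product of single-qubit channels, this is the infidelity of the factor on $x$. Otherwise, it is the probability of an error on $x$ alone plus half the probability of an error on both qubits. In either case, for all $T\subseteq g$,

$$
\Pr\nolimits_{p_g}[\text{no error on }T]\le\prod_{x\in T}(1-\epsilon_{x,t}),\qquad f_g\ge1-\sum_{x\in g}\epsilon_{x,t}. \tag{2}
$$

Throughout, we set

$$
\epsilon=\max_{x,t}\epsilon_{x,t}\le\tfrac14,\qquad\lambda=-\ln(1-\epsilon).
$$

The noise is *uniform* if all rates are equal. Table 1 gives the rates for the four noise models simulated in [1].

| Noise model | Rate |
|---|---|
| Pauli error with probability $p$ | $p$ |
| Coherent rotation $e^{i\theta Z}$ | $\sin^2\theta$ |
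| Rotation $e^{i\theta X}$, then $X$ with probability $p$ | $p\cos^2\theta+(1-p)\sin^2\theta$ |
| Amplitude damping with parameter $\gamma$ | $1-(1+\sqrt{1-\gamma})^2/4$ |

*Table 1: Noise models and their rates.*

Let $N_g$ be $\mathrm{id}\otimes\mathcal E_g$, projected on both sides onto $V^{\otimes|g|}$, and let $N_t$ be the product over layer $t$. Then

$$
\langle\sigma|N_g|\tau\rangle=\langle\sigma|\tau\rangle\,\Pr\nolimits_{p_g}[\text{no error on }S(\sigma)\cap S(\tau)]. \tag{3}
$$

To see this, expand $|S\rangle=\frac14\sum_PP\otimes P$. Only the terms $\mathrm{Tr}[P\mathcal E_g(P)]$ with $P$ supported in $S(\sigma)\cap S(\tau)$ remain. Each equals $2^{|g|}\sum_Q\pm p_g(Q)$, where the sign records whether $P$ and $Q$ commute. Summing over $P$ removes every $Q$ that acts nontrivially on this set.

## 4 Metrics

Let $|\psi\rangle$ and $\rho$ be the ideal and noisy outputs on input $|0^n\rangle$. Our main metric is $F=\mathbb E\langle\psi|\rho|\psi\rangle$, the circuit average of the quantity called process fidelity in [1].

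We also use the *linear cross-entropy*

$$
\chi=2^n\,\mathbb E\sum_b p_{\rm ideal}(b)\,p_{\rm noisy}(b)-1,
$$

where $b$ ranges over bit strings. As in [5], noiseless random single-qubit gates precede the measurement.

The gate averages absorb the projections onto $V$, and two copies of $|0\rangle\langle0|$ project to $|u\rangle/2$. Hence,

$$
F=\langle S^n|N_dG_d\cdots N_1G_1|u^n\rangle,\qquad
\chi+1=\langle u^n|N_dG_d\cdots N_1G_1|u^n\rangle. \tag{4}
$$

By (3), $F$ is unchanged if each channel is replaced by the Pauli channel with probabilities $p_g$. No error then occurs with probability $f$, so

$$
F\ge f. \tag{5}
$$

Both of these facts are known [6]. The difficulty lies in the upper bound.

## 5 Random Circuit Benchmarking

The product estimate was central to Google's random circuit experiment [7]. Liu et al. [6] gave it theoretical support in one dimension. For 3-local noise with total error $\Lambda$ per layer, they obtained $e^{-\Lambda d}\le F\le e^{-\Lambda d}(1+O(\Lambda))$ to first order in $\Lambda$. Closed forms have also been derived for particular random-matrix noise models [8].

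The closest rigorous result is by Dalzell, Hunter-Jones and Brandão [5]. They bound the normalized cross-entropy under identical unital single-qubit channels with $\epsilon\le c/n$. Their results apply in full to the ring and the complete graph, and to other layered layouts given an anticoncentration bound. Their correction includes a factor $e^{O(\epsilon n\log n)}$, so it is small only when $\epsilon n\log n\ll1$. Their white-noise approximation has the same condition, and they expected the logarithm to be removable.

Statistical-mechanics arguments, numerics and experiments indicate that the cross-entropy stops tracking the fidelity once $\epsilon n$ exceeds a constant, while the fidelity continues to follow the product estimate [9, 10, 11]. Our main theorem proves the latter behavior.

For noiseless circuits, logarithmic-depth designs were recently established in one dimension [12, 13], with a corresponding gate count for all-to-all circuits [12]. Cho et al. [14] obtained 2-designs when every group of $O(1)$ layers covers all edges of a fixed graph of polynomial growth. Belkin, Allen and Clark [15] conjectured, for randomly sampled layouts, that connecting the qubits $O(\log n)$ times always suffices.

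Our method tracks a random partition of the qubits into Haar-random blocks. Li [12] uses such a chain, together with an exponential potential, to bound noiseless moment operators in the semidefinite order. We instead use an exact second-moment identity, in the spirit of the Fortuin–Kasteleyn expansion [16]. It holds for any order of gates and can be combined with noise.

## 6 Analysis

We first reduce to depolarizing noise and factor out the expected decay. What remains is a process in which gates merge blocks of qubits and noise splits them. We then show that the blocks stay few.

### 6.1 Reduction to Depolarizing Noise

Let $N'_t$ describe independent depolarizing noise with rates $\epsilon_{x,t}$. On a qubit with rate $r$,

$$
N'|I\rangle=|I\rangle,\qquad N'|S\rangle=\left(1-\tfrac{4r}3\right)|S\rangle+\tfrac{2r}3|I\rangle. \tag{6}
$$

Let $F'$ be the resulting fidelity, and let $f'=\prod_{x,t}(1-\epsilon_{x,t})$. If the noise consists of single-qubit channels, then $N_t=N'_t$ by (3).

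**Lemma 1.** *We have $F\le F'$. If $\lambda d\le\ln2$, then $f'\le fe^{\lambda n}$.*

*Proof.* Equations (1)–(3) give $N_tG_t\preceq N'_tG_t$, and $N'_tG_t$ preserves $\mathcal C$.

The adjoint of $N_tG_t$ also preserves $\mathcal C$. Indeed, for one gate, $\langle\sigma|N_gG_g$ is a combination of $\langle I^g|$ and $\langle S^g|$. Both coefficients are nonnegative exactly when

$$
\langle\sigma|N_g|S^g\rangle/\langle\sigma|N_g|I^g\rangle\in[2^{-|g|},2^{|g|}].
$$

With $k=|S(\sigma)|$, this ratio is $2^{2k-|g|}$ times a probability. The probability is 1 if $k=0$ and is at least $f_g\ge1/2$ otherwise. So the condition holds.

Now replace $N_tG_t$ by $N'_tG_t$ in (4), in the order $t=1,\dots,d$. At each step the vectors on both sides lie in $\mathcal C$. Hence $F\le F'$.

By (2), each of the at most $nd/2$ pairs contributes a factor of at most $1+2\epsilon^2$ to $f'/f$. So $f'/f\le e^{\epsilon^2nd}\le e^{\lambda n}$. ∎

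### 6.2 Factoring Out the Decay

Set $q=e^\lambda-1$ and define

$$
R=\left[(1-q)\,\mathrm{Id}+q\,|u\rangle\langle u|\right]^{\otimes n}.
$$

Suppose $\lambda d\le\ln2$, so that $z_{x,t}=(1-\epsilon_{x,t})^{-d}$ lies in $[1,2]$. Let

$$
|w_t\rangle=\bigotimes_x\left[\tfrac{4-z_{x,t}}3|S\rangle+\tfrac{2(z_{x,t}-1)}3|I\rangle\right]\in\mathcal C .
$$

Each factor has overlap 1 with $|S\rangle$ and $z_{x,t}/2$ with $|I\rangle$.

**Lemma 2.** *If $\lambda d\le\ln2$, then*

$$
F'\le f'\prod_{t=1}^dX_t^{1/d},\qquad X_t=\langle w_t|RG_t\cdots RG_1|u^n\rangle .
$$

*Proof.* On a qubit with rate $r$, write $N'=(1-r)JM$. Here $M$ fixes $|S\rangle$ and multiplies $|I\rangle$ by $(1-r)^{-1}$, while

$$
J|I\rangle=|I\rangle,\qquad J|S\rangle=(1-p)|S\rangle+2p|I\rangle,\qquad p=\frac r{3(1-r)}.
$$

Use the basis $|S\rangle,\,2|I\rangle$ on each qubit. In this basis $J$ and $G$ are stochastic, $|u\rangle$ is a probability vector, and $\langle S^n|$ sums the entries. They therefore define a Markov chain on configurations. Let $D_t$ be its set of $I$ positions just after $G_t$. Hölder's inequality gives

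$$
\frac{F'}{f'}=\mathbb E\prod_{t=1}^d\prod_{x\in D_t}(1-\epsilon_{x,t})^{-1}
\le\prod_{t=1}^d\Big(\mathbb E\prod_{x\in D_t}z_{x,t}\Big)^{1/d}. \tag{7}
$$

The $t$-th expectation on the right equals $\langle w_t|G_tJ_{t-1}G_{t-1}\cdots J_1G_1|u^n\rangle$, where $J_s$ is the product of the maps $J$ in layer $s$.

On one qubit, $\mathrm{Id}$, $J$ and $R$ all have $\langle I|\cdot|I\rangle=\langle S|\cdot|S\rangle=1$. The other two elements are $(1+q)/2$ for $R$, and are at most $(1+3p)/2\le(1+q)/2$ for $J$ and $\mathrm{Id}$. Hence $J_s\preceq R$ and $\mathrm{Id}\preceq R$.

Insert $R$ next to $\langle w_t|$, and replace each $J_s$ by $R$ from last to first. The vectors on both sides stay in $\mathcal C$, because $J_s$, $G_s$ and $R$ preserve $\mathcal C$ and the last two are self-adjoint. ∎

### 6.3 Blocks of Qubits

For a set $B$ of qubits and a sign $s=\pm1$, define

$$
v_B^s=|I^B\rangle+s|S^B\rangle,\qquad c_B^s=\langle I^B|v_B^s\rangle=1+s2^{-|B|}.
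$$

For the empty set, both equal $1+s$. For a partition $\pi$ of the qubits into signed blocks, put $|\pi\rangle=\bigotimes_{B\in\pi}v_B^{s_B}/c_B^{s_B}$. A block with sign $+$ represents two copies of a Haar-random state. The vector $|u^n\rangle$ is the partition into single qubits with all signs $+$. Negative signs are needed only in Section 7.3.

Let $K(\pi)$ be the number of blocks, except that **$K=0$ if there is only one block**. A gate is *crossing* if its qubits lie in different blocks.

**Lemma 3.** *A gate maps $|\pi\rangle$ to a convex combination of vectors $|\pi'\rangle$ with $K(\pi')\le K(\pi)$ and the same product of signs. A non-crossing gate fixes $|\pi\rangle$. A crossing gate changes only the two blocks it meets, and it lowers $K$ with probability at least $1/9$.*

*Proof.* A gate within $B$ fixes $|I^B\rangle$ and $|S^B\rangle$. For a gate on $x\in A$ and $y\in B\ne A$, we claim that

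$$
G\,v_A^sv_B^{s'}=\tfrac15\,v_{A\cup B}^{ss'}+\tfrac25\,v_{A+y}^s\,v_{B-y}^{s'}+\tfrac25\,v_{A-x}^s\,v_{B+x}^{s'}. \tag{8}
$$

Expand each product. The terms in which both factors have the same label give $v^{ss'}_{A\cup B}$ on each side. The terms in which they have opposite labels agree by (1).

Now normalize the vectors in (8), dropping any term that is zero. An empty block survives only with sign $+$, and is then omitted. The coefficients are nonnegative, and they sum to 1 because $\langle I^n|G=\langle I^n|$. The merged block has coefficient

$$
\frac15\cdot\frac{1+\xi\eta}{(1+\xi)(1+\eta)},\qquad\xi=s2^{-|A|},\quad\eta=s'2^{-|B|}.
$$

This decreases in both variables on $[-1/2,1/2]^2$, so it is at least $1/9$. ∎

If all signs are $+$, they remain so under (8), and we omit them. Since $\langle u|I\rangle=\langle u|S\rangle=1$,

$$
R|\pi\rangle=\sum_Tq^{|T|}(1-q)^{n-|T|}\prod_{B\in\pi}\frac{c_{B\setminus T}}{c_B}\;|\pi_T\rangle, \tag{9}
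$$

where $T$ ranges over sets of qubits and $\pi_T$ makes each qubit of $T$ its own block.

Equations (8) and (9) define a process on partitions with nonnegative weights. We write $\mathbf W$ for the weighted sum over its paths. For $q=0$ this is an ordinary expectation. For $q>0$ the total weight can exceed 1.

### 6.4 Counting the Blocks

**Lemma 4.** *Let $\ell$ consecutive layers $RG_t$ take $\pi$ to $\pi'$. Let $a\ge0$ and $\bar a=a+4q\ell$. Assume either*

- *(i) all signs are $+$, $q\le1/18$ and $\bar a\le0.85$; or*
- *(ii) $q=0$ and $a\le3/2$.*

*Then, with $\beta=0$,*

$$
\mathbf W\,e^{aK(\pi')}\le\exp\!\left[qn\ell\left(6\bar a+5(2/3)^n\right)\right]e^{(\bar a-\beta)K(\pi)}. \tag{10}
$$

*If these layers connect all qubits, (10) holds with $\beta=a/36$. Under (i), it also holds with $\beta=a/36$ on average over $\ell=3$ quantum volume layers.*

*Proof.* Call a block of $\pi$ *fresh* until it meets a crossing gate or a set $T$ from (9). If $\pi$ has one block, no block is fresh. Let $L$ count the fresh blocks, so initially $L=K$. If the layers connect all qubits, then finally $L=0$, since a block that stayed unchanged would be crossed by some gate.

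We bound the effect of each step on $e^{a'K-\beta L}$, where $a\le a'\le\bar a$ and $\beta\in\{0,a/36\}$.

*Gates.* A crossing gate lowers $L$ by at most 2. By Lemma 3, it multiplies the mean by at most

$$
e^{2\beta}\left(1-\frac{1-e^{-a'}}9\right)\le1,
$$

since $1-e^{-a'}\ge1-e^{-a}\ge a/2$ for $a\le3/2$. Other gates have no effect.

*Noise.* Only case (i) needs attention. A set $T$ raises the exponent by at most $2a'|T|$. Indeed, from one block, $K$ rises by at most $2|T|$ and $L=0$. From several blocks, $K$ rises by at most $|T|$ and $L$ falls by at most $|T|$.

With this bound, the sum (9) factors over blocks. For $a'\le0.85$ we have $e^{2a'}\le6$ and $Y:=1+q(e^{2a'}-1)\le e^{6qa'}$. A block of size $m$ contributes

$$
\begin{aligned}
\frac{Y^m+2^{-m}(Y+qe^{2a'})^m}{1+2^{-m}}
&\le Y^m\left[1+2^{-m}\left((1+6q)^m-1\right)\right]\\
&\le e^{6qa'm}\left[1+3qm(2/3)^{m-1}\right],
\end{aligned}
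$$

where the last step uses $(1+6q)/2\le2/3$.

If there are several blocks, each bracket is at most $e^{4q}$, as $m(2/3)^{m-1}\le4/3$. If there is one block, the bracket is at most $\exp[5qn(2/3)^n]$. Thus, moving backward through $R$ raises $a'$ by $4q$ and costs a factor of at most $\exp[qn(6\bar a+5(2/3)^n)]$. Moving backward through all $\ell$ layers proves (10).

*Quantum volume layers.* Suppose $K\ge2$. Reveal the matching one pair at a time and apply each gate when it is revealed. This is allowed because the gates of a layer commute.

Call a block *untouched* if none of its qubits has been paired. While at least two such blocks remain, reveal the partner of a qubit in the smallest one. The partner is uniform among the other unpaired qubits, so the gate is crossing with probability at least $1/2$. Each step touches at most two blocks. Hence, there are at least $\lfloor K/2\rfloor\ge K/3$ steps, and each lowers $K$ with conditional probability at least $1/18$.

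As $1-e^{-a'}\ge2a'/3$ for $a'\le0.85$, the mean of $e^{a'K}$ after the matching is at most the value of $e^{(80/81)a'K}$ before it. This is also true when $K=0$. Combine it with the noise bound for $\beta=0$, and use $(80/81)^3<35/36$. ∎

## 7 Results

### 7.1 Fidelity

**Theorem 1.** *Consider a random circuit of depth $d\le(3/2)^n$ on an $h$-connected layout, with any noise from Section 3.*

*(a) If $\lambda d\le\ln2$, then*

$$
f\le F\le f\left[1+(e^{\lambda d}/2)^n\right]e^{1000h\lambda n}.
$$

*(b) If the noise is uniform, then with no condition on $\lambda d$,*

$$
f\le F\le\left(f+2^{1-n}\right)e^{1000h\lambda n}.
$$

*Part (b) also holds with $h=3$ for the quantum volume layout, with $f$ and $F$ averaged over the matchings.*

*Proof.* The lower bounds are (5). For the upper bounds, first suppose $a_0:=\lambda d\le\ln2$. Put $z=e^{a_0}$ and $\phi=1+(z/2)^n$. We show that

$$
F'\le f'\,\phi\,e^{963h\lambda n}. \tag{11}
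$$

If $h\lambda>10^{-3}$, this follows from $F'\le1\le2^nf'$. So assume $h\lambda\le10^{-3}$, which gives $q\le1.001\lambda$.

A block of size $m$ contributes at most $(1+(z/2)^m)/(1+2^{-m})$ to $\langle w_t|\pi\rangle$. This is convex in $z$, equals 1 at $z=1$, and is at most 2 at $z=2$. Hence it is at most $z$. For $m=n$ it is also at most $\phi$. Therefore,

$$
\langle w_t|\pi\rangle\le\phi\,e^{a_0K(\pi)}.
$$

To bound $X_t$, divide the first $t$ layers into $k=\lfloor t/h\rfloor$ groups of $h$ layers, counted from the end, and a remainder. Apply Lemma 4 backward. The parameter evolves as $a_{j+1}=\frac{35}{36}a_j+4qh$, so

$$
a_j+4qh\le a_0(35/36)^j+148qh<0.85 .
$$

Thus assumption (i) holds throughout. The initial partition has $K=n$, so

$$
\ln\frac{X_t}\phi\le n\left[a_0(35/36)^k+148qh\right]+6qn\left[36ha_0+148qht\right]+5qnt(2/3)^n .
$$

We have $a_0\le0.7$, $qt\le0.7$ and $t(2/3)^n\le1$. Hence,

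$$
\ln\frac{X_t}\phi\le n\lambda d\,(35/36)^{\lfloor t/h\rfloor}+926\,qhn .
$$

The average of the first term over $t=1,\dots,d$ is at most $36h\lambda n$. The second is at most $927h\lambda n$. Lemma 2 now gives (11), and Lemma 1 gives (a).

For uniform noise, $f'\phi=f'+2^{-n}$. This proves (b) for $d\le d_*:=\lfloor\ln2/\lambda\rfloor$. For larger $d$, note that $F'$ cannot increase with depth, since $N'_t\preceq\mathrm{Id}$ and $\langle S^n|G_t=\langle S^n|$. At depth $d_*$ we have $f'\le2^{-n}e^{\lambda n}$. So (11) gives $F\le2^{1-n}e^{964h\lambda n}$.

For the quantum volume layout, apply Lemma 1 to each sequence of matchings. Under uniform noise, $N'_t$ and $f'$ do not depend on the matchings. We may therefore replace each $G_t$ by its mean in Lemma 2 and use the last statement of Lemma 4. ∎

The order $h\lambda n$ of the correction is optimal. For uniform depolarizing noise, Jensen's inequality and the equality in (7) give $F/f\ge\exp(\lambda\sum_t\mathbb E|D_t|)$. Every layout has $\mathbb E|D_1|\ge n/5$, so $F\ge fe^{\lambda n/5}$.

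Now repeat $h-2$ layers of single-qubit gates followed by two brickwork layers on a line. This layout is $h$-connected, and $\mathbb E|D_t|\ge n/3$ for $t\le h-2$. Hence $F\ge fe^{(h-2)\lambda n/3}$ for $d\ge h$.

> Under any of the noise models in Table 1, a random circuit loses fidelity at the rate given by its gate fidelities until it approaches the $2^{-n}$ floor. The layout can shift the decay by only $O(h)$ layers. This remains true when every layer contains many errors.

### 7.2 Randomized Compiling

Randomized compiling [17] aims to replace each channel by its Pauli twirl, the Pauli channel with probabilities $p_g$. We assume here that this replacement is exact.

**Corollary 2.** *Under the conditions of Theorem 1(a), consider any choice of gates on the same layout, with the same channels twirled. Its fidelity is at least $\frac12Fe^{-1000h\lambda n}$. Moreover, for $s>0$, a random choice has fidelity between $f$ and $2fe^{1000h\lambda n+s}$ with probability at least $1-e^{-s}$.*

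*Proof.* Under Pauli noise every circuit has fidelity at least $f$. Theorem 1(a) gives $F\le2fe^{1000h\lambda n}$, which proves the first claim. Twirling does not change $F$, so Markov's inequality proves the second. ∎

Twirling is essential, as the idle circuit of [1] shows. Prepare $|+\rangle^{\otimes n}$ and leave it idle under the noise $e^{i\theta Z}$. Its fidelity is $\cos^{2n}(d\theta)$, which is zero for $\theta=\pi/2d$. Under the same noise, a random circuit has $F\ge\cos^{2nd}\theta$, which tends to 1 as $d$ grows at fixed $n$.

> Without twirling, a random benchmark can be arbitrarily optimistic. With twirling, a typical random circuit is within $O(h)$ layers of noise, and a constant factor, of the worst program on its layout.

### 7.3 Unitary Designs

Let $\Phi(X)=\mathbb E\,U^{\otimes2}XU^{\dagger\otimes2}$ for the noiseless circuit $U$, and let $\Phi_H$ be the same map for a Haar-random $n$-qubit unitary. The circuit is a *2-design with relative error $\delta$* if $(1+\delta)\Phi_H-\Phi$ and $\Phi-(1-\delta)\Phi_H$ are completely positive.

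**Theorem 3.** *Let $0<\delta\le1$. Suppose the layers can be divided into $k\ge36\ln(3n/\delta)$ consecutive groups, each of which connects all qubits. Then the circuit is a 2-design with relative error $\delta$.*

*Proof.* The operator $\omega_\pi=2^{-n}|\pi\rangle$ is the maximally mixed state on the subspace where each block's swap equals that block's sign. This subspace has dimension $\prod_B4^{|B|}c_B^{s_B}/2$, which is at least $4^{n-K}$ when $K>0$.

It lies in the eigenspace of the global swap with eigenvalue $s=\prod_Bs_B$. If $\omega_s$ is the maximally mixed state on that eigenspace, then

$$
0\le\omega_\pi\le4^{K(\pi)}\omega_s,\qquad\text{and }\omega_\pi=\omega_s\text{ when }K(\pi)=0 .
$$

Let $\alpha$ range over signed partitions into single qubits, with support projectors $P_\alpha$ and sign products $s(\alpha)$. Both $\Phi$ and $\Phi_H$ absorb an initial single-qubit average. Hence,

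$$
\Phi(X)=\sum_\alpha\mathrm{Tr}(P_\alpha X)\,\Phi(\omega_\alpha),\qquad
\Phi_H(X)=\sum_\alpha\mathrm{Tr}(P_\alpha X)\,\omega_{s(\alpha)} .
$$

By Lemma 3, $\Phi(\omega_\alpha)=\mathbb E\,\omega_\pi$, where $\pi$ has sign product $s(\alpha)$. Apply Lemma 4(ii) to each group, starting from $a=\ln4$. Since $K>0$ implies $K\ge2$,

$$
\mathbb E\left[4^K\mathbf 1_{K>0}\right]\le\tfrac{16}{15}\left(\mathbb E\,4^K-1\right)\le\tfrac{16}{15}\left(4^{n(35/36)^k}-1\right)\le\tfrac{16}{15}\left(4^{\delta/3}-1\right)\le\delta .
$$

So $(1-\delta)\omega_{s(\alpha)}\le\Phi(\omega_\alpha)\le(1+\delta)\omega_{s(\alpha)}$. The theorem follows because $X\mapsto\mathrm{Tr}(P_\alpha X)A$ is completely positive whenever $A\ge0$. ∎

This removes both the fixed graph and the polynomial growth assumed in [14]. For 2-designs on fixed layouts, it gives the $O(\log n)$ connection count suggested in [15].

### 7.4 Cross-Entropy Benchmarking

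**Theorem 4.** *Let the layout be $h$-connected and let the noise consist of arbitrary single-qubit channels. If $h\lambda n\le1/10$, $0<\delta\le1$ and $d\ge80h\ln(3n/\delta)$, then*

$$
F-2^{1-n}\le\chi\le F\,(1+10h\lambda n+\delta).
$$

*Proof.* Here $N_t=N'_t$. Write the vector after $t$ layers in (4) as $\sum_\sigma\mu_t(\sigma)|\sigma\rangle$, with $\mu_t\ge0$, and let $F_t$ be its fidelity. Put $k=|S(\sigma)|$. Trace preservation gives $\sum\mu_d2^{-k}=1$. Hence,

$$
\chi=\sum_\sigma\mu_d(\sigma)(1-2^{-k}),\qquad 2^nF-1=\sum_\sigma\mu_d(\sigma)(1-2^{-k})(2^k+1).
$$

So $\chi\ge(2^nF-1)/(2^n+1)\ge F-2^{1-n}$.

Call a configuration *mixed* if it is neither $I^n$ nor $S^n$. As $\mu_d(S^n)\le F$, we have $\chi\le F+m$, where $m$ is the final weight on mixed configurations.

Read (1) and (6) as a killed Markov chain. A gate on $IS$ or $SI$ moves to $II$ or $SS$, and then survives with probability $4/5$. Noise of rate $r$ moves $S$ to $I$ with probability $4r/3$, and that move survives with probability $1/2$. By connectivity, a mixed configuration must move within $h$ layers. Hence, the paths that stay mixed for $j$ further layers have total weight at most $(4/5)^{\lfloor j/h\rfloor}$.

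Let $t_0=h\lceil36\ln(3n)\rceil$. Since $N'_t\preceq\mathrm{Id}$, the total weight at time $t_0$ is at most the noiseless value of $\chi+1$. By Theorem 3 with $\delta=1$, this is at most twice the Haar value $2^{n+1}/(2^n+1)$, and so at most 4.

The configuration $I^n$ is absorbing. So a path counted in $m$ either stays mixed from time $t_0$, or leaves $S^n$ for the last time during the noise of a layer $t>t_0$. The weight leaving $S^n$ in layer $t$ is at most $\lambda nF_{t-1}$. Therefore,

$$
m\le4(4/5)^{\lfloor(d-t_0)/h\rfloor}+\lambda n\sum_{t=t_0+1}^dF_{t-1}(4/5)^{\lfloor(d-t)/h\rfloor}.
$$

The depth condition makes the first term at most $\delta e^{-d/(10h)}\le\delta f\le\delta F$. By (3), $F_t\ge e^{-\lambda n}F_{t-1}$. So the second term is at most

$$
\lambda nF\,\frac{he^{0.1}}{1-0.8e^{0.1}}\le10h\lambda nF .\qquad∎
$$

Together with Theorem 1, this replaces the $\epsilon n\log n$ correction of [5] by $O(h\epsilon n)$ when $f\gg2^{-n}$, and it allows non-unital noise. The logarithm also drops out of the white-noise approximation when $f\gg2^{-n/2}$.

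**Corollary 5.** *In Theorem 4, let every qubit suffer the same Pauli channel. Suppose also that $h\lambda n\le1/20$, $\epsilon^2nd\le1$ and $d\le(3/2)^n$. Then, with absolute constants,*

$$
\mathbb E\,\big\|p_{\rm noisy}-fp_{\rm ideal}-(1-f)2^{-n}\big\|_1=O\!\left(f\sqrt{h\epsilon n+\epsilon^2nd+\delta}+2^{-n/2}\right).
$$

*Proof.* We follow the second-moment argument of [5]. Let $\chi_j$ be the cross-entropy with noise on $j$ of the two copies. By Cauchy–Schwarz, the square of the left side is at most $\chi_2-2f\chi_1+f^2\chi_0$. Theorem 3 gives $\chi_0\le1+2\delta$, and Theorem 4 gives $\chi_1\ge f-2^{1-n}$.

A Pauli channel on both copies has $\langle I|\cdot|I\rangle=1$, off-diagonal elements $1/2$, and $\langle S|\cdot|S\rangle=\sum_Pp(P)^2$. It therefore acts as (6) with a rate $r$ satisfying

$$
(1-\epsilon)^2\le1-r\le(1-\epsilon)^2+\epsilon^2 .
$$

Theorems 1(b) and 4 at this rate give $\chi_2\le f^2\left[1+O(h\epsilon n+\epsilon^2nd+\delta)\right]+O(2^{-n})$. Substituting the three bounds proves the claim. ∎

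> The product estimate for the fidelity needs only a small error per qubit. Our guarantee for reading that fidelity from the cross-entropy needs a small error per layer.

## 8 Conclusion

The observation that random circuits smear out coherent noise extends to a quantitative law for machines of any size. Their average fidelity follows the product of the gate fidelities at error rates independent of the number of qubits, on every regularly connected layout. When noise is twirled, this makes them a nearly worst-case benchmark.

The results have limits. The constant 1000 is not optimized, and the upper bound is informative only at depths beyond about $1000h$. This calls for error rates below about $1/(1000h)$, a demanding threshold even though it does not depend on $n$. The gates must form local 2-designs, which covers quantum volume and random Clifford gates but not the smaller gate set simulated in [1]. Gate-dependent noise, leakage and cross-talk between different gates are also outside the model.
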